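\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bd}{\mathbf d}
\newcommand{\bff}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short construction of multi-bubble solutions]{A short construction of sign-changing multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

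\begin{abstract}
Pistoia, Rago and Vaira showed that a stable critical set of a simple positive eigenvalue of the signed Green--Robin matrix, with a positive eigenvector, generates multi-bubble solutions of
\[
-\Delta u=u^3+\e u\quad\text{in }\Omega\subset\R^4,\qquad u=0\quad\text{on }\partial\Omega,
\]
as $\e\to0^+$. We give a short, self-contained proof. The only unknown function is the background field in which the bubbles sit, and it is found by a contraction in the supremum norm. One expansion of this field gives the equations for both the scales and the locations, and one linear homotopy solves them. The argument needs no invertibility theory for the operator linearized at a sum of bubbles, no Pohozaev identity and no weighted norm.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^4$ be a smooth bounded domain. We consider, for small $\e>0$, the Brezis--Nirenberg problem
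\begin{equation}\label{pb}
\begin{cases}
-\Delta u=u^3+\e u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Our purpose is to give a short proof of a theorem of Pistoia, Rago and Vaira \cite{PRV2}, which produces solutions concentrating at several points with prescribed signs.

Positive solutions were found by Brezis and Nirenberg \cite{BN}, and their concentration as $\e\to0$ was analysed by Han \cite{H}, Rey \cite{R} and, for several peaks, K\"onig and Laurain \cite{KL}. For the analogous problem in dimension at least five, multi-bubble solutions were built in \cite{MP,MiPi}. In dimension four, one bubble was treated by Pistoia and Rocci \cite{PR}, several positive bubbles in \cite{PRV1}, and arbitrary signs in \cite{PRV2}. The building blocks are the bubbles
\[
U_{\delta,\xi}(x)=\frac{2\sqrt2\,\delta}{\delta^2+|x-\xi|^2},\qquad U:=U_{1,0},
\]
which solve $-\Delta U_{\delta,\xi}=U_{\delta,\xi}^3$ in $\R^4$, and their projections $PU_{\delta,\xi}\in H^1_0(\Omega)$, defined by $-\Delta PU_{\delta,\xi}=U_{\delta,\xi}^3$ in $\Omega$.

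We write the Dirichlet Green function and the Robin function of $\Omega$ as
\[
G(x,y)=\Gamma(x-y)-H(x,y),\qquad \Gamma(x)=\frac1{4\pi^2|x|^2},\qquad \tau(x)=H(x,x).
\]
Fix $k\ge1$ and signs $\sigma_1,\dots,\sigma_k\in\{-1,1\}$. Let $\Omega_k^*$ be the set of $k$-tuples $\bxi=(\xi_1,\dots,\xi_k)$ of distinct points of $\Omega$. The signed interaction matrix $M(\bxi)$ is the symmetric matrix with entries
\[
M_{ii}(\bxi)=\tau(\xi_i),\qquad M_{ij}(\bxi)=-\sigma_i\sigma_jG(\xi_i,\xi_j)\quad(i\ne j).
\]

\begin{definition}\label{stable}
A compact set $\mathscr K$ of critical points of a smooth function $\Lambda$ is \emph{stable} if it has arbitrarily small open neighbourhoods $\Theta$ such that $\nabla\Lambda\neq0$ on $\partial\Theta$ and $\deg(\nabla\Lambda,\Theta,0)\ne0$.
\end{definition}

The following is \cite[Theorem 1.2]{PRV2}, with error estimates added.

\begin{theorem}\label{main}
Let $\Lambda$ be a branch of simple eigenvalues of $M$, defined near a stable critical set $\mathscr K\subset\Omega_k^*$ of $\Lambda$. Suppose that on $\mathscr K$ we have $\Lambda>0$, and that there is an associated eigenvector $\bff=(1,f_2,\dots,f_k)$ with positive components. Then for every small $\e>0$ problem \eqref{pb} has a solution
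\[
u_\e=\sum_{i=1}^k\sigma_iPU_{\delta_{i,\e},\xi_{i,\e}}+\phi_\e
\]
such that $\dist(\bxi_\e,\mathscr K)\to0$ as $\e\to0$ and
\begin{gather}
\frac{\delta_{i,\e}}{\delta_{1,\e}}=f_i(\bxi_\e)+O(\e),\qquad
\e\log\delta_{i,\e}^{-1}=8\pi^2\Lambda(\bxi_\e)+O(\e),\label{rates}\\
\|\phi_\e\|_{L^\infty(\Omega)}=O(\delta_{1,\e}),\qquad
\|\phi_\e\|_{H^1_0(\Omega)}=O(\e\delta_{1,\e}).\label{remainder}
\end{gather}
In particular $\phi_\e\to0$ in $H^1_0(\Omega)$, and every sequence $\e\to0$ has a subsequence along which
\[
\bxi_\e\to\bxi_0\in\mathscr K,\qquad
\frac{\delta_{i,\e}}{\delta_{1,\e}}\to f_i(\bxi_0),\qquad
\e\log\delta_{i,\e}^{-1}\to8\pi^2\Lambda(\bxi_0).
\]
If both signs occur among the $\sigma_i$, then $u_\e$ changes sign.
\end{theorem}

\begin{remark}
We have made explicit two conventions of \cite{PRV2}. First, the definition of stability given there mentions a single neighbourhood $\Theta$, which the proof then takes to be small. By excision, one $\Theta$ does suffice if it contains no critical points outside $\mathscr K$. Second, the proof in \cite{PRV2} yields points close to $\mathscr K$, so the limit $\bxi_\e\to\bxi_0$ is a limit along subsequences, as is stated in the applications in \cite[Section 4]{PRV2}. If $\mathscr K$ is finite, one of its points is itself stable, by additivity of the degree, and no subsequence is needed.
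\end{remark}

\subsection{A comparison with the earlier proof}
The proof in \cite{PRV2} is a Lyapunov--Schmidt reduction in $H^1_0(\Omega)$. Its two analytic steps are taken from \cite{MP,PR,PRV1}. One solves the equation modulo an approximate kernel, which requires a uniform inverse for the operator linearized at the sum of the bubbles. The other expands the $5k$ Lagrange multipliers. The second step is delicate in dimension four, where the scale $\delta$ is exponentially small in $1/\e$. The remainder is $O(\e\delta)$ in $H^1_0(\Omega)$, so quadratic terms are bounded by $\e^2\delta^2$, whereas the location equations, tested against normalized functions, have size $\delta^3$. This obstacle was pointed out in \cite{PR}, and overcome there with local Pohozaev identities. Finally, the reduced system is solved by eliminating the scales and applying a lemma on the degree.

We proceed differently at each of these steps.
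\begin{enumerate}
\item We take as unknown the background field $g$ felt by the bubbles. Each bubble responds to $g$ through a rescaled copy of one fixed operator, given by the Fredholm alternative on $\R^4$. The equation left for $g$ is already a contraction, so nothing more has to be inverted.
\item We measure $g$ in the supremum norm. It has size $\delta$, and all nonlinear and interaction errors have size $\delta^3$, up to logarithms. The solvability conditions say that $g$ and $\nabla g$ vanish on average at each $\xi_i$. They cost at most a factor $\delta^{-1}$, so the errors can be discarded in all $5k$ equations at once.
\item We parametrize the scales so that the reduced map is a small perturbation of $(\bxi,\bt)\mapsto(\nabla\Lambda(\bxi),\bt)$.
\end{enumerate}

Several ingredients are known. Separating inner and outer problems is the idea of inner--outer gluing; see for instance Cort\'azar, del Pino and Musso \cite{CDM}. Reductions in weighted $L^\infty$ norms were used by del Pino, Felmer and Musso \cite{DFM}. The limiting reduced equations, and the use of the degree to solve them, are those of \cite{PRV1,PRV2}. The rank-one correction of $M-\Lambda I$ in Section~\ref{sec:proof} is a standard device, which appears for this matrix in \cite{CYZ}. Apart from textbook facts, the only result we quote in the proof is the nondegeneracy of the bubble.

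\subsection{Organization of the paper}
Section~\ref{sec:red} contains the reduction and the proof of Theorem~\ref{main}. Two elementary potentials are computed in the appendix.

\section{The reduction procedure}\label{sec:red}

\subsection{Preliminaries}
Let $X$ be the space of continuous functions on $\R^4$ that vanish at infinity, with the supremum norm $\|\cdot\|$. For $\psi$ bounded on $\Omega$, let $\cG\psi=\int_\Omega G(\cdot,y)\psi(y)\,dy$ in $\Omega$, and $\cG\psi=0$ elsewhere. Then $\cG\psi\in X$ and $\|\cG\psi\|\le C\sup_\Omega|\psi|$. By elliptic regularity, any $u\in X$ with
\begin{equation}\label{integral}
u=\cG(u^3+\e u)
\end{equation}
is a classical solution of \eqref{pb}.

Put $m=\int_{\R^4}U^3=8\sqrt2\pi^2$. The derivatives of $U_{\delta,\xi}$ with respect to $\delta$ and $\xi$ at $(1,0)$ are
\[
Z_0(y)=2\sqrt2\,\frac{|y|^2-1}{(1+|y|^2)^2},\qquad Z_\ell=-\partial_\ell U\quad(\ell=1,\dots,4).
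\]
Differentiating $U_{\delta,\xi}=\Gamma*U_{\delta,\xi}^3$ gives $Z_a=\Gamma*(3U^2Z_a)$ for $a=0,\dots,4$. The nondegeneracy of the bubble \cite{BE} is the following statement: \emph{every solution $w\in D^{1,2}(\R^4)$ of $-\Delta w=3U^2w$ is a linear combination of $Z_0,\dots,Z_4$.} We set $K_a=3U^2Z_a/m$.

\begin{lemma}\label{linear}
There is a bounded linear operator $R:X\to X$ with the following property. If $g\in X$ and $\int_{\R^4}K_ag=0$ for $a=0,\dots,4$, then $w=Rg$ solves
\[
w=g+\Gamma*(3U^2w).
\]
\end{lemma}

\begin{proof}
Let $Tw=\Gamma*(3U^2w)$. We have $|\nabla Tw|\le C\|w\|$ and $|Tw|\le\|w\|\,\Gamma*(3U^2)$, and the last function vanishes at infinity by Lemma~\ref{potentials}. By the Arzel\`a--Ascoli theorem, $T$ is compact on $X$. If $w=Tw$, then $w\in D^{1,2}(\R^4)$, because $U^2w\in L^{4/3}(\R^4)$. Hence $\ker(I-T)$ is spanned by the $Z_a$, and the range of $I-T$ is closed and has codimension five. By Fubini's theorem $\int K_aTw=\int K_aw$, so the five independent functionals $g\mapsto\int K_ag$ vanish on the range. Their common kernel is therefore equal to the range. Take for $R$ a bounded projection onto the range, followed by the inverse of $I-T$ on a closed complement of the kernel.
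\end{proof}

\subsection{The ansatz}
The parameter $p=(\bxi,\bd,\lambda)$ will vary in a compact subset $\mathcal P$ of $\Omega_k^*\times(0,\infty)^k\times(0,\infty)$. All estimates below are uniform for $p\in\mathcal P$ and small $\e$. We set
\[
L=\frac{8\pi^2\lambda}{\e},\qquad\delta=e^{-L},\qquad\delta_i=\delta d_i,\qquad U_i=U_{\delta_i,\xi_i},\qquad V_i=3U_i^2 .
\]
Thus $L\to\infty$, $\e L=O(1)$ and $\delta L^2=O(\e)$.

Choose $\rho>0$ so that, for every $p\in\mathcal P$, the closed balls $\overline B(\xi_i,2\rho)$ are disjoint and contained in $\Omega$. Let $B_i=B(\xi_i,\rho)$ and $\chi_i=\chi(\cdot-\xi_i)$, where $\chi:\R^4\to[0,1]$ is continuous, equals $1$ on $B(0,\rho)$ and vanishes outside $B(0,2\rho)$. The formula for $U_i$ gives
\begin{equation}\label{far}
U_i=m\delta_i\Gamma(\cdot-\xi_i)+O(\delta^3)=O(\delta)\qquad\text{outside }B_i.
\end{equation}
By Lemma~\ref{potentials} and scaling, for $w\in X$,
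\begin{equation}\label{pot}
\|\cG U_i\|\le C\delta L,\qquad\qquad |\Gamma*(V_iw)|\le C\delta^2L\|w\|\quad\text{outside }B_i.
\end{equation}

Given $g\in X$, define $w_i\in X$ by
\[
w_i(\xi_i+\delta_i\,\cdot)=R\big[g(\xi_i+\delta_i\,\cdot)\big].
\]
It depends linearly on $g$, and $\|w_i\|\le C\|g\|$ because rescaling preserves the supremum norm. We look for a solution of the form
\begin{equation}\label{ansatz}
u=u[g]=\Big(1-\sum_i\chi_i\Big)g+\sum_i\chi_i\,(\sigma_iU_i+w_i).
\end{equation}

\subsection{The gluing system}
Let $S_i=\sigma_iU_i^3+V_iw_i$, and define $F:X\to X$ by
\[
F(g)=\cG(u^3+\e u)-\sum_i\chi_i\,\Gamma*S_i .
\]
For $i=1,\dots,k$ and $\ell=1,\dots,4$, define the moments
\[
\mu_{i,0}(g)=\int_{\R^4}K_0(y)\,g(\xi_i+\delta_iy)\,dy,\qquad
\mu_{i,\ell}(g)=\frac1{\delta_i}\int_{\R^4}K_\ell(y)\,g(\xi_i+\delta_iy)\,dy .
\]
It is enough to find $g$ and $p$ such that
\begin{gather}
g=F(g),\label{outer}\\
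\mu_{i,a}(g)=0\qquad(i=1,\dots,k,\ \ a=0,\dots,4).\label{moments}
\end{gather}
Indeed, \eqref{moments} and Lemma~\ref{linear} give, after rescaling, $w_i=g+\Gamma*(V_iw_i)$. Hence $\sigma_iU_i+w_i=g+\Gamma*S_i$, so that $u=g+\sum_i\chi_i\,\Gamma*S_i$. Equation \eqref{outer} is then exactly \eqref{integral}.

\subsection{Solving equation (\ref{outer})}
The field produced by the boundary and by distant bubbles is
\[
b=m\sum_j\sigma_j\delta_j\big[(1-\chi_j)\Gamma(\cdot-\xi_j)-H(\cdot,\xi_j)\big]\quad\text{in }\Omega,\qquad b=0\quad\text{elsewhere}.
\]
It belongs to $X$, and $\|b\|\le C\delta$.

\begin{proposition}\label{fixed}
For small $\e$ and every $p\in\mathcal P$, equation \eqref{outer} has a solution $g=g_p\in X$, depending continuously on $p$, such that
\begin{equation}\label{expansion}
\|g\|\le C\delta,\qquad g=b+\e\,\cG u+r,\qquad\|r\|\le C\delta^3L^2 .
\end{equation}
\end{proposition}

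\begin{proof}
For $g\in X$ put $r(g)=F(g)-b-\e\,\cG u$, which vanishes outside $\Omega$, and
\[
E=u^3-\sum_iS_i,\qquad z_i=\Gamma*S_i-m\sigma_i\delta_i\Gamma(\cdot-\xi_i).
\]
Let $h_i$ be the harmonic function in $\Omega$ equal to $z_i$ on $\partial\Omega$. Comparing Laplacians and boundary values, we see that $\cG S_i=\Gamma*S_i-m\sigma_i\delta_iH(\cdot,\xi_i)-h_i$ in $\Omega$. Therefore
\begin{equation}\label{r}
r(g)=\cG E+\sum_i\big[(1-\chi_i)z_i-h_i\big]\qquad\text{in }\Omega .
\end{equation}
By the maximum principle, the $i$th bracket is at most $2\sup_{\R^4\setminus B_i}|z_i|$ in absolute value, and likewise for differences. Moreover $u=\sigma_iU_i+w_i$ in $B_i$, so
\begin{equation}\label{E}
E=3\sigma_iU_iw_i^2+w_i^3-\sum_{j\ne i}S_j\qquad\text{in }B_i .
\end{equation}

If $g=0$, then all $w_i$ vanish. By \eqref{far} and \eqref{E}, $E=O(\delta^3)$ in $\Omega$ and $z_i=O(\delta^3)$ outside $B_i$. Hence
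\begin{equation}\label{r0}
\|r(0)\|\le C\delta^3 .
\end{equation}
Now let $g,g'$ lie in the ball $\mathcal B=\{\|g\|\le\delta L\}$, and mark with a prime the quantities built from $g'$. We have $\|u-u'\|\le C\|g-g'\|$. By \eqref{pot}, $|z_i-z_i'|\le C\delta^2L\|g-g'\|$ outside $B_i$. Furthermore,
\[
|E-E'|\le C\Big(\delta L\sum_jU_j+\delta^2L^2\Big)\|g-g'\|\qquad\text{in }\Omega .
\]
In the balls $B_i$ this follows from \eqref{E}, since $V_j=O(\delta^2)$ outside $B_j$. In the rest of $\Omega$ it follows from $|u|+|u'|\le C\delta L$ and the same bound on $V_j$. From \eqref{r} and \eqref{pot} we obtain
\begin{equation}\label{rlip}
\|r(g)-r(g')\|\le C\delta^2L^2\|g-g'\| .
\end{equation}

Thus $F=b+\e\,\cG u+r$ has Lipschitz constant at most $C(\e+\delta^2L^2)\le\frac12$ on $\mathcal B$, and
\[
\|F(0)\|\le\|b\|+\e\sum_j\|\cG U_j\|+\|r(0)\|\le C\delta .
\]
Since $L\to\infty$, the map $F$ is a contraction of $\mathcal B$ into itself. Its fixed point satisfies $\|g\|\le2\|F(0)\|\le C\delta$, and \eqref{r0} and \eqref{rlip} give the bound on $r=r(g)$.

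Finally, translations and dilations act on $X$ by isometries, and the action is strongly continuous. Hence $p\mapsto F_p(g)\in X$ is continuous for fixed $\e$ and $g$. Since $g_p$ is an interior point of $\mathcal B$, we get $\|g_{p'}-g_p\|\le2\|F_{p'}(g_p)-F_p(g_p)\|\to0$ as $p'\to p$.
\end{proof}

\subsection{Expanding equation (\ref{moments})}

\begin{proposition}\label{reduced}
The moments of $g_p$ are continuous in $p$ and satisfy
\begin{align*}
\mu_{i,0}(g_p)&=-m\sigma_i\delta\,\big[\big(M(\bxi)\bd-\lambda\bd\big)_i+O(\e)\big],\\
\mu_{i,\ell}(g_p)&=-\frac{m\sigma_i\delta}{2d_i}\,\big[\partial_{\xi_{i,\ell}}\langle M(\bxi)\bd,\bd\rangle+O(\e)\big]\qquad(\ell=1,\dots,4).
\end{align*}
\end{proposition}

\begin{proof}
Continuity follows from Proposition~\ref{fixed}. We compute the moments of the three terms in \eqref{expansion}.

\smallskip
\noindent\emph{The term $r$.} Each $K_a$ is integrable, so $|\mu_{i,a}(r)|\le C\delta^{-1}\|r\|\le C\delta^2L^2=O(\e\delta)$.

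\smallskip
\noindent\emph{The term $b$.} In $B_i$ we have
\[
b=m\delta\Big[-\sigma_id_iH(\cdot,\xi_i)+\sum_{j\ne i}\sigma_jd_jG(\cdot,\xi_j)\Big].
\]
Since $\nabla\tau(x)=2\nabla_1H(x,x)$, where $\nabla_1$ acts on the first variable, this gives
\[
b(\xi_i)=-m\sigma_i\delta\,(M\bd)_i,\qquad
\nabla b(\xi_i)=-\frac{m\sigma_i\delta}{2d_i}\,\nabla_{\xi_i}\langle M\bd,\bd\rangle .
\]
The function $b$ is $O(\delta)$ both in $C^2(B_i)$ and in $X$. Hence, for all $z\in\R^4$,
\[
|b(\xi_i+z)-b(\xi_i)|\le C\delta|z|,\qquad
|b(\xi_i+z)-b(\xi_i)-\nabla b(\xi_i)\cdot z|\le C\delta|z|^2 .
\]
Differentiating $\int U_{\delta,0}^3=m\delta$ gives $\int K_0=1$. From $K_\ell=-\partial_\ell(U^3)/m$ we get $\int K_\ell=0$ and $\int K_\ell(y)\,(v\cdot y)\,dy=v_\ell$ for $v\in\R^4$. Since $|y|K_0$ and $|y|^2K_\ell$ are integrable, we conclude that
\[
\mu_{i,0}(b)=b(\xi_i)+O(\delta^2),\qquad\mu_{i,\ell}(b)=\partial_\ell b(\xi_i)+O(\delta^2).
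\]

\smallskip
\noindent\emph{The term $\e\,\cG u$.} Let $Y_0=m^{-1}\partial_{\delta_i}U_i$ and $Y_\ell=(m\delta_i)^{-1}\partial_{\xi_{i,\ell}}U_i$. Then
\[
\mu_{i,a}(\psi)=\int_{\R^4}V_iY_a\psi,\qquad-\Delta Y_a=V_iY_a,\qquad|Y_a(x)|\le C|x-\xi_i|^{-3}\quad\text{on }\overline\Omega .
\]
By the maximum principle, $\cG(V_iY_a)=Y_a+O(1)$ in $\Omega$. By \eqref{ansatz} and \eqref{expansion}, $\|u\|_{L^1(\Omega)}=O(\delta)$, and $u=\sigma_iU_i+O(\delta)$ in $B_i$. Using the symmetry of $G$ and the integrability of $|x-\xi_i|^{-3}$, we find
\[
\mu_{i,a}(\cG u)=\int_\Omega u\,\cG(V_iY_a)=\int_{B_i}uY_a+O(\delta)=\sigma_i\int_{B_i}U_iY_a+O(\delta).
\]
For $a\ge1$ the last integral vanishes by oddness. For $a=0$ it equals
\[
\frac{16\pi^2\delta_i}{m}\int_0^\rho\frac{(s^2-\delta_i^2)\,s^3}{(\delta_i^2+s^2)^3}\,ds=\frac{m\delta_i}{8\pi^2}\big(L+O(1)\big),
\]
because $m^2=128\pi^4$. As $\e L=8\pi^2\lambda$, it follows that
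\[
\mu_{i,0}(\e\,\cG u)=m\sigma_i\delta\,\lambda d_i+O(\e\delta),\qquad\mu_{i,\ell}(\e\,\cG u)=O(\e\delta).
\]
Adding the three contributions proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
Since $\Lambda$ is simple, $\mathscr K$ has a compact neighbourhood $\mathcal N\subset\Omega_k^*$ on which $\Lambda$ and the components of $\bff$ are smooth and positive. For $\bxi\in\mathcal N$ and $\bt\in\R^k$ with $|\bt|\le\sqrt\e$, we take
\[
\bd=\bff(\bxi)+\bt,\qquad\lambda=\Lambda(\bxi)-\langle\bff(\bxi),\bt\rangle .
\]
For small $\e$ these parameters stay in a fixed compact set $\mathcal P$ as above. The matrix $A=M-\Lambda I+\bff\bff^T$ is invertible on $\mathcal N$, because $M-\Lambda I$ is symmetric with kernel $\R\bff$. We have
\[
M\bd-\lambda\bd=A\bt+\langle\bff,\bt\rangle\bt=A\bt+O(\e).
\]
Differentiating $M\bff=\Lambda\bff$ and taking the scalar product with $\bff$ gives
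\[
\big\langle(\partial_{\xi_{i,\ell}}M)\bd,\bd\big\rangle=\big\langle(\partial_{\xi_{i,\ell}}M)\bff,\bff\big\rangle+O(\sqrt\e)=|\bff|^2\,\partial_{\xi_{i,\ell}}\Lambda+O(\sqrt\e).
\]
In Proposition~\ref{reduced}, apply $A^{-1}$ to the vector formed by the first $k$ brackets, and divide the other $4k$ brackets by $|\bff|^2$. Then \eqref{moments}, with $g=g_p$, becomes $\Psi_\e(\bxi,\bt)=0$, where $\Psi_\e$ is continuous and
\[
\Psi_\e(\bxi,\bt)=\big(\nabla\Lambda(\bxi)+O(\sqrt\e),\ \bt+O(\e)\big).
\]

Let $\Theta\subset\mathcal N$ be as in Definition~\ref{stable}, and let $Q=\Theta\times\{|\bt|<\sqrt\e\}$. At a point of $\partial Q$, either $|\nabla\Lambda(\bxi)|\ge\min_{\partial\Theta}|\nabla\Lambda|>0$ or $|\bt|=\sqrt\e$. So for small $\e$ the linear homotopy between $\Psi_\e$ and $(\nabla\Lambda(\bxi),\bt)$ has no zero on $\partial Q$, and
\[
\deg(\Psi_\e,Q,0)=\deg(\nabla\Lambda,\Theta,0)\ne0 .
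\]
Thus $\Psi_\e$ has zeros. Among them choose $(\bxi_\e,\bt_\e)$ with $\bxi_\e$ nearest to $\mathscr K$. Since $\Theta$ can be taken arbitrarily small, $\dist(\bxi_\e,\mathscr K)\to0$. Also $\bt_\e=O(\e)$, which gives \eqref{rates}. At this parameter both \eqref{outer} and \eqref{moments} hold, so $u_\e=u[g_p]$ solves \eqref{pb}.

It remains to estimate $\phi_\e=u_\e-\sum_i\sigma_iPU_i$. By \eqref{far}, \eqref{ansatz} and \eqref{expansion},
\[
u_\e=\sum_i\sigma_iU_i+O(\delta)\qquad\text{in }\Omega .
\]
In particular $u_\e(\xi_i)$ has the sign of $\sigma_i$. The maximum principle gives $U_i-PU_i=O(\delta)$, so $\phi_\e=O(\delta)$ in $\Omega$. Since $U_i\ge\delta/C$ in $\Omega$ and $U_i\le C\delta$ outside $B_i$, we also have
\[
|\Delta\phi_\e|=\Big|u_\e^3-\sum_i\sigma_iU_i^3+\e u_\e\Big|\le C\sum_i\big(\delta U_i^2+\e U_i\big).
\]
Both $U_i$ and $U_i^2$ are $O(\delta)$ in $L^{4/3}(\Omega)$. The Sobolev inequality now yields $\|\phi_\e\|_{H^1_0(\Omega)}\le C(\delta^2+\e\delta)=O(\e\delta)$, which completes the proof of \eqref{remainder}. The statement on subsequences follows from \eqref{rates} and the compactness of $\mathscr K$.\qed

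\appendix
\section{Auxiliary results}

\begin{lemma}\label{potentials}
We have
\[
\Gamma*(3U^2)(y)=\frac{6\log(1+|y|^2)}{|y|^2}.
\]
If $\xi\in\Omega$, $\delta>0$ and $D$ is the diameter of $\Omega$, then $0\le\cG U_{\delta,\xi}\le\delta\log(1+D^2/\delta^2)$.
\end{lemma}

\begin{proof}
Both sides of the identity are continuous, vanish at infinity and have Laplacian $-24(1+|y|^2)^{-2}$, so they coincide. For the inequality, put $s=|x-\xi|$ and
\[
\psi(x)=\delta\log\frac{\delta^2+D^2}{\delta^2+s^2}.
\]
Then $\psi\ge0$ on $\overline\Omega$ and $-\Delta\psi=\delta(8\delta^2+4s^2)(\delta^2+s^2)^{-2}\ge U_{\delta,\xi}$. By the maximum principle, $0\le\cG U_{\delta,\xi}\le\psi\le\psi(\xi)$ in $\Omega$.
\end{proof}

\end{document}
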